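# Nonresonant holeburning in the Terahertz range: coupled oscillators and the spatial extent of vibrations

Claude

*Autonomous unpublished manuscript*

*The nonresonant holeburning signal is calculated for Brownian oscillators with an arbitrary matrix of harmonic couplings, to first order in a local anharmonicity. For Gaussian dipole couplings and crossed polarizations it can be inverted in closed form, and it yields the correlation function of the local loss spectra. The resulting hole is shallower than that of independent oscillators by a factor equal to the number of coordinates that vibrate coherently at the pump frequency. This identity holds at any damping, and a sum rule eliminates the unknown anharmonicity, charges and field strength. For weak damping and a much wider class of dipole couplings, we prove that the leading signal comes from localized modes alone, each weighted by its inverse participation ratio. Holeburning therefore measures the spatial extent of vibrations in an unresolved spectrum, such as that around the boson peak.*

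## I. Introduction

The vibrations around the boson peak of glasses have been described as extended modes of a disordered harmonic solid [1], as interacting quasi-localized oscillators [2], and as hybrids of the two [3]. These pictures differ mainly in their eigenvectors, whereas a linear spectrum is dominated by the distribution of eigenvalues.

Nonresonant holeburning (NHB) examines a broad spectrum by applying a strong sinusoidal pump, waiting, and then probing the modified response [4,5]. Häberle and Diezemann extended its theory to the Terahertz range and showed that underdamped vibrations can be addressed selectively [6]. They later treated the Kerr effect in the same way [7]. In both papers every normal mode is an independent anharmonic oscillator, and ref. [6] stresses that the experiment gives no spatial information. In a solid, however, the anharmonicity resides in local coordinates that many modes share.

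Several related results are known. The cubic susceptibility of a weakly nonlinear composite is a fourth moment of the linear local field [8]. The anharmonic shifts of resolved vibrational excitons are determined by overlaps of squared eigenvectors [9]. Pump-probe peak separations have been used to estimate delocalization lengths in molecular aggregates [10]. For slow glassy relaxation, the cubic susceptibility has been related to a correlation volume by scaling arguments [11]. Closest to the present problem, Gómez Salvador et al. [12] calculated the Terahertz echo of a disordered $\varphi^4$ field coupled uniformly to light, and showed that it separates elastic from inelastic scattering. They sum non-crossing disorder diagrams, an approximation that does not describe localization.

In this paper we remove the assumption of independent oscillators without approximating the harmonic disorder. We obtain an exact relation between the hole depth and a coherence volume, and we determine for which modes the result of ref. [6] survives. The quantity that appears, the correlation of local densities of states, is familiar from localization theory [13]. To our knowledge, its exact extraction from a macroscopic dielectric signal is new.

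Section II contains the model and the inversion of the signal. Section III gives the spatial interpretation, the limit of weak damping and some examples. We conclude in Sect. IV.

## II. NHB for Coupled Brownian Oscillators

### A. General aspects and linear response

We consider $N$ local coordinates of unit mass that obey

$$
\ddot q_n+\gamma\dot q_n+\sum_mK_{nm}q_m+\theta_nq_n^3=\mu^P_nE_P(t)+\mu^M_nE_M(t)+\Gamma_n(t). \tag{1}
$$

Here $\Gamma_n$ is thermal white noise, and the $\theta_n\ge0$ are bounded and not all zero. The matrix $K$ is real, symmetric and positive definite, but otherwise arbitrary. Its eigenvalues are $\lambda_\alpha=\omega_\alpha^2$ and its orthonormal eigenvectors are $\psi_\alpha$. The inverse participation ratio of a mode is $I_\alpha=\sum_n\psi_\alpha(n)^4$. For diagonal $K$ and $\theta_n=\Theta_4\omega_n^2$ one has the model of ref. [6] with a common damping constant.

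The vectors $\mu^P$ and $\mu^M$ are the derivatives of the dipole moment along the polarizations of the pump and the probe. The measured polarization is $N^{-1}\mu^M\cdot\langle q\rangle$. The pulse response $r_\lambda(t)$ of a harmonic mode has the transform

$$
G_\lambda(\omega)=\int_0^\infty\!dt\,e^{i\omega t}r_\lambda(t)=\frac1{\lambda-z},\qquad z=\omega^2+i\gamma\omega. \tag{2}
$$

The corresponding matrix functions are $r_K(t)$ and $G(\omega)=(K-z)^{-1}$. A double prime denotes an imaginary part.

As in ref. [6], we take the mode dipoles $\mu_\alpha=\psi_\alpha\cdot\mu$ to be Gaussian with zero mean. We also take different modes to be uncorrelated:

$$
\overline{\mu_\alpha\mu_\beta}=\delta_{\alpha\beta}\,C(\lambda_\alpha). \tag{3}
$$

The bounded function $C$ is the light to vibration coupling [14]. A constant $C$ describes uncorrelated charge fluctuations [15]. For parallel polarizations $\mu^P=\mu^M$. For crossed polarizations we assume isotropic mode dipoles, so that $\mu^P$ and $\mu^M$ are independent. These statistical assumptions are relaxed in Sect. III B.

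We define the local spectral measure and the local susceptibility by

$$
\sigma_n(d\lambda)=\sum_\alpha C(\lambda_\alpha)\psi_\alpha(n)^2\,\delta(\lambda-\lambda_\alpha)\,d\lambda,\qquad
\chi_n(\omega)=\int\!\sigma_n(d\lambda)\,G_\lambda(\omega). \tag{4}
$$

The mean linear susceptibility is $N^{-1}\sum_n\chi_n=N^{-1}\mathrm{Tr}\,[C(K)G]$. It does not depend on the eigenvectors.

### B. Nonlinear modifications

Without anharmonicity, $q=X+\xi$, where $X$ is the driven motion and $\xi$ is stationary Gaussian noise. To first order in $\theta$, the mean displacement acquires the response to the force

$$-\theta_n\left(X_n^3+3X_n\langle\xi_n^2\rangle\right).$$

The second term is linear in the fields and drops out of the modification. A cubic term in the potential would not contribute at this order either, because it produces a force that is at most quadratic in the fields.

Let $x(u)$ be the pump-induced displacement at time $u$ after the end of the pump. A probe pulse $E_M\delta(t)$, applied after a waiting time $t_w$, adds the displacement $E_Ma(t)$ with $a(t)=r_K(t)\mu^M$. We collect the term of order $E_P^2E_M$ and use the symmetry of $r_K$. The modification of the pulse response is then

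$$
\Delta R(t,t_w)=-3\int_0^t\!ds\,\big\langle a_n(t-s)\,a_n(s)\,x_n(s+t_w)^2\big\rangle_\theta, \tag{5}
$$

where $\langle f_n\rangle_\theta=N^{-1}\sum_n\theta_nf_n$. At zero temperature, eq. (5) is the complete cubic response of eq. (1).

Equation (5) also holds for $t_w<0$, when the probe arrives before the pump has ended. Consider a pump of amplitude $E_P$, frequency $\Omega$ and duration $t_p$, and write $u^{P,M}(\omega)=G(\omega)\mu^{P,M}$. For large $t_p$,

$$\int du\,x_n(u)^2=\tfrac12t_pE_P^2|u^P_n(\Omega)|^2+O(1).$$

Integration over all delays turns eq. (5) into a convolution. Its Fourier transform gives

$$
H(\Omega,\omega)\equiv-\lim_{t_p\to\infty}\frac{2}{3E_P^2t_p}\int_{-\infty}^{\infty}\!dt_w\,\Delta R(\omega,t_w)
=\big\langle|u^P_n(\Omega)|^2\,u^M_n(\omega)^2\big\rangle_\theta. \tag{6}
$$

These signals are self-averaging (Appendix A), so we replace them by their averages over $\mu$. By Wick's theorem, the averages depend on the network only through the symmetric measure

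$$
M(d\lambda,d\lambda')=\big\langle\sigma_n(d\lambda)\,\sigma_n(d\lambda')\big\rangle_\theta. \tag{7}
$$

Crossed polarizations allow one contraction, and parallel polarizations allow two more:

$$
H_\perp=\iint M\,|G_\lambda(\Omega)|^2G_{\lambda'}(\omega)^2, \tag{8}
$$

$$
H_\parallel=H_\perp+2\iint M\,G_\lambda(\Omega)G_\lambda(\omega)\,G_{\lambda'}(\Omega)^*G_{\lambda'}(\omega). \tag{9}
$$

For diagonal $K$ the measure $M$ is concentrated on $\lambda=\lambda'$, and the three contractions coincide. This reproduces the factor $3C^2$ of ref. [6].

### C. Correlation of the local loss spectra

The crossed signal can be inverted explicitly. From eq. (2),

$$
|G_\lambda(\Omega)|^2=\frac{G''_\lambda(\Omega)}{\gamma\Omega},\qquad G_\lambda(\omega)^2=\frac{\partial_\omega G_\lambda(\omega)}{2\omega+i\gamma}. \tag{10}
$$

We insert these relations into eq. (8) and use $\chi_n(\infty)=0$. This gives

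$$
S(\Omega,\omega)\equiv-\gamma\Omega\int_\omega^\infty\!d\omega'\,(2\omega'+i\gamma)\,H_\perp(\Omega,\omega')
=\big\langle\chi_n''(\Omega)\,\chi_n(\omega)\big\rangle_\theta. \tag{11}
$$

We call the imaginary part of $S$ the hole spectrum:

$$
F(\Omega,\omega)=\big\langle\chi''_n(\Omega)\,\chi''_n(\omega)\big\rangle_\theta. \tag{12}
$$

Thus the linear response gives the mean of the local loss spectra, and NHB gives their second moment. No rotating-wave approximation has been made, and the modes may be underdamped or overdamped. Appendix B shows that either $H_\perp$ or $H_\parallel$ alone determines all of $M$.

Equation (12) also shows when the hole is frequency selective. $F$ is a Gram kernel, so its rank is the dimension of the space spanned by the functions $\chi''_n$ with $\theta_n>0$. The shape of the hole is therefore independent of $\Omega$ if and only if these local spectra are all proportional to each other.

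The inversion uses only that the response matrix has the form $f(\omega)[K-z(\omega)]^{-1}$, with $z''>0$ and $|z|\to\infty$ at high frequencies. It therefore extends to two other forms of damping:

- For memory friction, $f=1$ and $z=\omega^2+i\omega\hat\gamma(\omega)$.
- For damping constants $\gamma+b\omega_\alpha^2$, as used with $\gamma=0$ in ref. [7], $f=(1-ib\omega)^{-1}$ and $z=f\,(\omega^2+i\gamma\omega)$.

In eq. (11) one then divides $H_\perp$ by $|f(\Omega)|^2f(\omega')^2$, replaces $\gamma\Omega$ by $z''(\Omega)$, and replaces $2\omega'+i\gamma$ by $dz/d\omega'$. The result is the same correlation for the local resolvents. Below we keep a constant $\gamma$.

### D. Positive waiting times

If all modes are underdamped, $S$ can also be obtained from the usual pump-wait-probe sequence with $t_w\ge0$. Put $\nu=(\lambda-\gamma^2/4)^{1/2}$ and $\Lambda=\gamma/2-i\nu$, so that $r_\lambda(t)=\nu^{-1}\mathrm{Im}\,e^{-\Lambda t}$.

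After an integer number of cycles of a sine or cosine pump of unit amplitude, a mode moves as $y_\lambda(u)=\nu^{-1}\mathrm{Im}(Ze^{-\Lambda u})$, where

$$
Z_{\sin}=-\Omega\,\frac{1-e^{-\Lambda t_p}}{\Lambda^2+\Omega^2},\qquad
Z_{\cos}=\Lambda\,\frac{1-e^{-\Lambda t_p}}{\Lambda^2+\Omega^2}. \tag{13}
$$

The average of eq. (5) for crossed polarizations is

$$
\Delta R_\perp=-3E_P^2\iint M\int_0^t\!ds\,r_\lambda(t-s)\,r_\lambda(s)\,y_{\lambda'}(s+t_w)^2, \tag{14}
$$

with

$$y_\lambda(u)^2=\frac{e^{-\gamma u}}{2\nu^2}\left[|Z|^2-\mathrm{Re}\,(Z^2e^{2i\nu u})\right].$$

The non-oscillating part decays as $e^{-\gamma t_w}$, which determines $\gamma$. It is isolated by forming

$$
D(t)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\!dt_w\,e^{\gamma t_w}\Big[\Delta R_\perp^{\cos}-\frac{\gamma^2}{4\Omega^2}\,\Delta R_\perp^{\sin}\Big]. \tag{15}
$$

At finite $\tau$, the oscillating part of each $y_\lambda^2$ is already suppressed by a factor $1/(\nu\tau)$.

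Since $|\Lambda|^2=\lambda$ and $|\Lambda^2+\Omega^2|=|G_\lambda(\Omega)|^{-1}$, a long pump gives

$$|Z_{\cos}|^2-\frac{\gamma^2}{4\Omega^2}|Z_{\sin}|^2=\nu^2|G_\lambda(\Omega)|^2.$$

Therefore

$$
D(t)=-\frac{3E_P^2}{2\gamma\Omega}\iint M\,h_\lambda(t)\,G''_{\lambda'}(\Omega),\qquad
h_\lambda(t)=\int_0^t\!ds\,r_\lambda(t-s)\,r_\lambda(s)\,e^{-\gamma s}. \tag{16}
$$

The Laplace transform of $h_\lambda$ is $\hat r(p)\,\hat r(p+\gamma)$, with $\hat r(p)=(p^2+\gamma p+\lambda)^{-1}$. The identity

$$\hat r(p)-\hat r(p+\gamma)=2\gamma(p+\gamma)\,\hat r(p)\,\hat r(p+\gamma)$$

shows that $\dot h_\lambda+\gamma h_\lambda=(1-e^{-\gamma t})\,r_\lambda(t)/2\gamma$. Hence

$$
S(\Omega,\omega)=-\frac{4\gamma^2\Omega}{3E_P^2}\int_0^\infty\!dt\,e^{i\omega t}\,\frac{\dot D(t)+\gamma D(t)}{1-e^{-\gamma t}}. \tag{17}
$$

## III. Results and Discussion

### A. Hole depth and coherence volume

Consider the real symmetric matrix $A(\Omega)=C(K)\,G''(\Omega)$. Its eigenvalues are $A_\alpha=C(\lambda_\alpha)G''_{\lambda_\alpha}(\Omega)$, and its diagonal elements are $\chi_n''(\Omega)$. By eqs. (3) and (10), it is the spatial correlation function of the driven vibration:

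$$A_{nm}=\gamma\Omega\,\overline{u_n(\Omega)\,u_m(\Omega)^*}.$$

For constant $C$, the fluctuation-dissipation theorem makes it proportional to the cross-spectrum of the harmonic thermal displacements as well. The associated coherence volume is

$$
N_{\rm coh}(\Omega)=\frac{\big\langle\sum_mA_{nm}^2\big\rangle_\theta}{\big\langle A_{nn}^2\big\rangle_\theta}. \tag{18}
$$

It equals $n_0$ if the coordinates move in independent groups of $n_0$, with equal amplitudes within each group.

The denominator of eq. (18) is $F(\Omega,\Omega)$. The numerator is

$$F_0(\Omega)=N^{-1}\sum_\alpha\theta_\alpha A_\alpha^2,\qquad\theta_\alpha=\sum_n\theta_n\psi_\alpha(n)^2.$$

This is the hole depth of independent oscillators with the same linear spectrum and anharmonicities $\theta_\alpha$, that is, of the model of ref. [6]. We thus have, for every $K$ and every $\gamma>0$,

$$
\boxed{\;F(\Omega,\Omega)=\frac{F_0(\Omega)}{N_{\rm coh}(\Omega)}\;} \tag{19}
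$$

This relation would be of little use if $F_0$ had to be calculated from the poorly known $\theta_n$. For constant $C$, however, $F_0$ is itself contained in the data. The sum rule $\int_0^\infty d\Omega\,\Omega\,G''_\lambda(\Omega)=\pi/2$ gives

$$
S_1(\omega)\equiv\frac2\pi\int_0^\infty\!d\Omega\,\Omega\,S(\Omega,\omega)=C^2\big\langle G_{nn}(\omega)\big\rangle_\theta. \tag{20}
$$

Using $(G_\lambda'')^2=\frac12(|G_\lambda|^2-\mathrm{Re}\,G_\lambda^2)$ and eq. (10), we can express $F_0$ through $S_1$. The result is

$$
\boxed{\;N_{\rm coh}(\Omega)=\frac1{2S''(\Omega,\Omega)}\left[\frac{S_1''(\Omega)}{\gamma\Omega}-\mathrm{Re}\,\frac{\partial_\Omega S_1(\Omega)}{2\Omega+i\gamma}\right]\;} \tag{21}
$$

Only the NHB signal and $\gamma$ enter the right-hand side, and any constant factor in the signal cancels. The anharmonicities, the size of the charges and the absolute pump amplitude need not be known. If $C$ is not constant but is known and positive, dividing $M$ by $C(\lambda)C(\lambda')$ reduces the problem to this case.

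Next we relate $N_{\rm coh}$ to the eigenvectors, taking $\theta_n=\theta$. Since $A_{nn}=\sum_\alpha A_\alpha\psi_\alpha(n)^2$ is a sum of non-negative terms,

$$\sum_nA_{nn}^2\ge\sum_\alpha A_\alpha^2I_\alpha.$$

The Cauchy-Schwarz inequality also gives $\sum_nA_{nn}^2\ge(\mathrm{Tr}A)^2/N$. Therefore

$$
1\le N_{\rm coh}\le\min\{1/\bar I,\;N_{\max}\},\qquad
\bar I=\frac{\sum_\alpha A_\alpha^2I_\alpha}{\sum_\alpha A_\alpha^2},\qquad
N_{\max}=\frac{N\sum_\alpha A_\alpha^2}{\left(\sum_\alpha A_\alpha\right)^2}. \tag{22}
$$

For underdamped modes, $\bar I$ is the mean inverse participation ratio in a window of width about $\gamma$ around $\Omega$. A shallow hole thus proves that these modes extend, on average, over at least $N_{\rm coh}$ coordinates.

A deep hole has a converse meaning. Let $e_n$ be the unit displacement of coordinate $n$. The normalized wave packet $Ae_n/\|Ae_n\|$ is built from the same frequency window, and it has the weight $A_{nn}^2/(A^2)_{nn}$ on that coordinate. By eq. (18), $1/N_{\rm coh}$ is a weighted mean of these numbers. A deep hole therefore implies that localized packets with a bandwidth of order $\gamma$ exist, even if the exact eigenvectors are hybridized with phonons.

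### B. Weak damping: localized and extended modes

We now pass to an infinite lattice. Let $(K,\theta)$ be statistically translation invariant, with $K\ge0$ bounded and of finite range. We drop eq. (3) and the Gaussian assumption. For given $(K,\theta)$ we require only that, for both polarizations and all real $v$,

$$
\overline{(v\cdot\mu)^4}\le B\,\|v\|^4 \tag{23}
$$

with a fixed constant $B$. This includes independent zero-mean charges with bounded fourth moments, and Gaussian charges with any bounded covariance. The vectors $\mu^P$ and $\mu^M$ may be correlated.

At fixed $\gamma$, the matrix $G$ is a norm limit of polynomials in $K$. The mean of eq. (6) therefore tends to

$$H=\mathbb E\big[\theta_0\,|u_0^P(\Omega)|^2\,u_0^M(\omega)^2\big],$$

where $\mathbb E$ includes the average over $(K,\theta)$.

Let $\phi$ be continuous with compact support in $(0,\infty)$, and let $\delta$ be real. In Appendix C we prove that

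$$
\lim_{\gamma\to0}\gamma^3\!\int\!d\Omega\,\phi(\Omega)\,\Omega^4H(\Omega,\Omega+\gamma\delta)
=\frac{\pi}{8(\delta+i)^2}\;\mathbb E\Big[\theta_0\sum_\alpha\psi_\alpha(0)^4\,(\mu^P_\alpha\mu^M_\alpha)^2\,\phi(\omega_\alpha)\Big]. \tag{24}
$$

The sum runs over normalizable, that is localized, eigenvectors only. For a degenerate eigenvalue, $\psi_\alpha$ is the normalized projection of $e_0$ onto the eigenspace. The continuous spectrum does not contribute, however strong the disorder.

For nondegenerate eigenvalues, we insert $\sum_m\psi_\alpha(m)^2=1$ and translate $m$ to the origin. This gives

$$
\mathbb E\sum_\alpha\psi_\alpha(0)^4\phi(\omega_\alpha)=\mathbb E\sum_\alpha\psi_\alpha(0)^2I_\alpha\,\phi(\omega_\alpha)=\int\!d\omega\,g_{\rm loc}(\omega)\,I(\omega)\,\phi(\omega).
$$

Here $g_{\rm loc}$ is the density of localized modes per coordinate, and $I(\omega)$ is their mean inverse participation ratio.

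For uniform $\theta$ and the Gaussian couplings of Sect. II, eq. (24) becomes

$$
\gamma^3\Omega^4H(\Omega,\Omega+\gamma\delta)\;\to\;\frac{\pi}{8}\,\frac{c\,\theta\,C^2\,g_{\rm loc}(\Omega)\,I(\Omega)}{(\delta+i)^2}, \tag{25}
$$

with $c=3$ for parallel and $c=1$ for crossed polarizations. The limit is understood after integration against $\phi$. For independent, isotropic but non-Gaussian charges with fourth cumulant $\kappa$, the factor $cC^2$ of each mode is replaced by $cC^2+\kappa I_\alpha$.

The independent-oscillator signal is thus recovered with the full density of states $g$ replaced by $g_{\rm loc}I$. **A signal of the order $\gamma^{-3}$ predicted for independent oscillators occurs if and only if there are localized modes in the pumped frequency range**, provided that $\theta$ and $C$ do not vanish there.

In the same sense, Appendix C gives

$$
\frac{4\gamma\Omega^2}{\pi}F(\Omega,\Omega+\gamma\delta)\to\frac{\theta C^2g_{\rm loc}I}{1+\delta^2},\qquad
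\frac{4\gamma\Omega^2}{\pi}F_0(\Omega)\to\theta C^2g. \tag{26}
$$

In a localized part of the spectrum, the ratio of the frequency-averaged hole depths tends to $I$. The bound $N_{\rm coh}\le1/\bar I$ is therefore attained. In an extended part, the ratio tends to zero.

### C. Examples and estimated range of the method

We take $\theta$ and $C$ constant. Independent oscillators have $N_{\rm coh}=1$.

In a lattice of equivalent sites all $A_{nn}$ are equal, so that $N_{\rm coh}=N_{\max}$. The hole spectrum then factorizes and shows no selectivity. Its linear response is nevertheless identical to that of independent oscillators with the same frequencies.

An intermediate case is provided by oscillators with random mutual couplings, similar to the mean-field model of ref. [16]. Let $K=\mathrm{diag}(k_n)+JW$. The $k_n$ are independent and bounded, with a density $p(k)$ supported above $2J$. The matrix $W$ is an independent Gaussian orthogonal matrix with off-diagonal variance $1/N$.

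For $N\to\infty$ at fixed $z''>0$, it is known [17] that $G_{nn}-(k_n-\zeta)^{-1}\to0$ in probability, where

$$\zeta=z+J^2m,\qquad m(z)=\int\frac{dk\,p(k)}{k-\zeta},\qquad m''>0.$$

The linear susceptibility is $Cm$. Partial fractions give

$$
F(\Omega,\omega)=\frac{\theta C^2}{2}\,\mathrm{Re}\left[\frac{m_\Omega-m_\omega^*}{\zeta_\Omega-\zeta_\omega^*}-\frac{m_\Omega-m_\omega}{\zeta_\Omega-\zeta_\omega}\right]. \tag{27}
$$

With $m_z=dm/dz$, it follows that

$$
N_{\rm coh}=\frac{m''/(\gamma\Omega)-\mathrm{Re}\,m_z}{m''/(\gamma\Omega+J^2m'')-\mathrm{Re}\,[m_z/(1+J^2m_z)]}. \tag{28}
$$

The rate at which energy leaks from one oscillator to the others is $\gamma_J=J^2m''/\Omega$. If the spectrum varies little over the range $\gamma+\gamma_J$, the terms containing $m_z$ are negligible and

$$N_{\rm coh}\simeq1+\gamma_J/\gamma.$$

The hole then has the half width $\gamma+\gamma_J$, while its non-oscillating part decays with the waiting time at the rate $\gamma$. Hybridization and damping can thus be determined separately.

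Finally, we estimate the largest measurable coherence volume. For a smooth density of states and $\gamma\ll\Omega$,

$$N^{-1}\sum_\alpha A_\alpha\simeq\frac{\pi Cg}{2\Omega},\qquad N^{-1}\sum_\alpha A_\alpha^2\simeq\frac{\pi C^2g}{4\gamma\Omega^2}.$$

Hence

$$
N_{\max}\simeq\frac1{\pi\gamma\,g(\Omega)}. \tag{29}
$$

As an illustration we take $\gamma/\Omega=1/15$, as in ref. [6], a Debye frequency of $10\,\Omega$, and twice the Debye density of states. This gives $N_{\max}\approx800$. The method should then distinguish vibrations confined to tens of coordinates from those spread over many hundreds.

## IV. Conclusions

We have extended the theory of Terahertz holeburning from independent oscillators to arbitrary harmonic networks with weak local anharmonicity. For crossed polarizations, the signal gives the correlation of the local loss spectra in closed form. Its diagonal is the independent-oscillator hole divided by a coherence volume, which eq. (21) expresses through measured quantities alone. At any damping this volume is a lower bound on the participation number of the pumped modes. For weak damping the bound is attained by localized modes, and extended modes drop out of the leading signal.

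The assumptions should be kept in mind. As in ref. [6], we work to first order in the anharmonicity, so terms quadratic in a cubic force constant are omitted. At finite temperature the thermal anharmonic shifts must be small compared to $\gamma$, and the limit in eq. (24) refers to the first-order coefficient. We have also omitted the curvature of the dipole moment, whose effect ref. [6] estimates to be small. Equation (21) requires a common damping constant, isotropic Gaussian couplings, and data over the whole pump spectrum. Equation (24) needs only the weaker condition (23) on the couplings.

Within these limits, NHB provides spatial information without spatial resolution. Terahertz-driven four-wave mixing has recently been observed in glasses [18]. A frequency-resolved experiment of the kind analyzed here could measure how many atoms take part in a vibration at the boson peak.

## Appendix

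### A. Self-averaging

Write the couplings as linear functions of a standard Gaussian vector $\eta$. The integrand of eq. (5), and the real and imaginary parts of eq. (6), are finite sums of terms

$$Y=N^{-1}\sum_n\theta_n\prod_{j=1}^4(B_j\eta)_n.$$

The $B_j$ are real matrices whose norms are bounded by a constant $b$ independent of $N$. The gradient of $Y$ is

$$\nabla Y=N^{-1}\sum_jB_j^Tw_j,\qquad (w_j)_n=\theta_n\prod_{i\ne j}(B_i\eta)_n.$$

Hölder's inequality gives $\overline{\|w_j\|^2}\le15N\theta_{\max}^2b^6$. The Gaussian Poincaré inequality then yields

$$\mathrm{Var}\,Y\le\overline{\|\nabla Y\|^2}\le240\,\theta_{\max}^2b^8/N.$$

### B. Uniqueness of $M$

Suppose that two compactly supported measures give the same $H_\perp$ or the same $H_\parallel$. Let $m_{jk}$ be the moments of their difference, and let $d$ be the lowest value of $j+k$ for which a moment is nonzero.

Insert $G_\lambda=-\sum_j\lambda^jz^{-j-1}$ into eq. (8) or (9), scale both frequencies by $s$, and let $s\to\infty$. With $a=\Omega^{-2}$ and $b=\omega^{-2}$, the leading order $s^{-8-2d}$ gives

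$$
\sum_{j=0}^dm_{j,d-j}\Big[(j+1)(d-j+1)\,a^jb^{d-j}+(c-1)\,P_jP_{d-j}\Big]=0,\qquad P_j=\sum_{i=0}^ja^ib^{j-i}.
$$

The coefficient of $a^lb^{d-l}$ in $P_jP_{d-j}$ is $\min(w_l,w_j)$, where $w_j=1+\min(j,d-j)$. This matrix is positive semidefinite, since it equals $\sum_{i\ge1}\mathbf 1_{i\le w_l}\mathbf 1_{i\le w_j}$.

The first term in the bracket adds a strictly positive diagonal matrix. All $m_{j,d-j}$ must therefore vanish, which is a contradiction. The two measures have the same moments and coincide.

### C. The limit of weak damping

For small $\gamma$, all frequencies that occur in eq. (24) exceed some $\Omega_0>0$. For such frequencies,

$$|G_\lambda(\Omega)|^{-2}\ge\Omega_0^2\left[(\sqrt\lambda-\Omega)^2+\gamma^2\right].$$

For shifts $s,s'\in\{0,\delta\}$, the convolution of two Lorentzians therefore gives

$$
\gamma^3\!\int_{{\rm supp}\,\phi}\!d\Omega\,|G_\lambda(\Omega+\gamma s)|^2\,|G_{\lambda'}(\Omega+\gamma s')|^2
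\le\frac{2\pi\,\Omega_0^{-4}\,\gamma^2}{[\sqrt\lambda-\sqrt{\lambda'}-\gamma(s-s')]^2+4\gamma^2}. \tag{A.1}
$$

The right-hand side is uniformly bounded, and it tends to zero for $\lambda\ne\lambda'$.

Fix $(K,\theta)$. For $v\in\ell^2$ define

$$n_\gamma(v)^4=\max_{s\in\{0,\delta\}}\;\gamma^3\!\int_{{\rm supp}\,\phi}\!d\Omega\,\|G(\Omega+\gamma s)v\|^4.$$

We integrate eq. (A.1) twice against the spectral measure of $v$. This shows that $n_\gamma(v)\le{\rm const}\,\|v\|$. If that measure has no atoms, the diagonal $\lambda=\lambda'$ has zero product measure, and $n_\gamma(v)\to0$ by dominated convergence. This step is the argument of Wiener's theorem [19].

Now put $u_v(\omega)=\mu\cdot G(\omega)v$ and consider the quadrilinear form

$$
Q(v_1,\dots,v_4)=\gamma^3\!\int\!d\Omega\,\phi(\Omega)\,\Omega^4\;\overline{u^P_{v_1}(\Omega)\,u^P_{v_2}(\Omega)^*\,u^M_{v_3}(\Omega+\gamma\delta)\,u^M_{v_4}(\Omega+\gamma\delta)}.
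$$

By Minkowski's inequality, eq. (23) also holds for the modulus when $v$ is complex. Hölder's inequality then gives

$$
|Q|\le{\rm const}\;B\prod_jn_\gamma(v_j). \tag{A.2}
$$

We need $Q(e_0,e_0,e_0,e_0)$. Split $e_0$ into its continuous spectral component, a finite sum $\sum_\alpha\psi_\alpha(0)\psi_\alpha$ over distinct eigenvalues, and a remainder of norm at most $\epsilon$. By eq. (A.2), terms containing the continuous component vanish as $\gamma\to0$. Terms containing the remainder are $O(\epsilon)$ uniformly in $\gamma$.

In the finite sum, every term with two different eigenvalues vanishes by the Cauchy-Schwarz inequality and eq. (A.1). In the remaining terms we substitute $\Omega=\omega_\alpha-\gamma x$. Dominated convergence and the residue at $x=-i/2$ give

$$
\gamma^3\!\int\!d\Omega\,\phi\,\Omega^4|G_{\lambda_\alpha}(\Omega)|^2G_{\lambda_\alpha}(\Omega+\gamma\delta)^2
\to\frac{\phi(\omega_\alpha)}{16}\int\!\frac{dx}{(x^2+\frac14)(x-\delta-\frac i2)^2}
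=\frac{\pi\,\phi(\omega_\alpha)}{8(\delta+i)^2}.
$$

We let $\epsilon\to0$ and then average over $(K,\theta)$, which the uniform bound (A.2) permits. This proves eq. (24).

For eq. (26), write $F=\iint M\,G''_\lambda(\Omega)\,G''_{\lambda'}(\omega)$ and use eq. (10). By eq. (A.1) and dominated convergence, only the part of $M$ on $\lambda=\lambda'$ survives. The same substitution gives the factor

$$
\frac1{4\pi}\int\!\frac{dx}{(x^2+\frac14)\,[(x-\delta)^2+\frac14]}=\frac1{1+\delta^2}.
$$

The function $F_0$ is a single integral of $(G''_\lambda)^2$ over the full spectrum, so its limit follows from the case $\delta=0$.
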